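\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\m}{\mathbf m}
\newcommand{\n}{\mathbf n}
\newcommand{\bt}{\mathbf t}
\newcommand{\h}{\mathbf h}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\Ce}{C^{1+\epsilon}}

\begin{document}

\title[Measure rigidity via periodic points]{Measure rigidity via periodic points:
a short proof for Cartan actions on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Kalinin and Katok: a $\Ce$ action of $\Z^k$,
$k\ge2$, on the $(k+1)$-torus with the homotopy data of a linear Cartan action has an
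ergodic absolutely continuous invariant measure. Higher rank is used only on the
unstable manifold of a periodic point, where it forces the semiconjugacy with the
algebraic model to be a power function. The rest is classical theory of a single
diffeomorphism.

We also recover the finiteness of the semiconjugacy and the rigidity of the Lyapunov
exponents.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Measure rigidity and periodic points}
A small perturbation of a hyperbolic toral automorphism usually has no absolutely
continuous invariant measure. Actions of higher rank abelian groups are far less
flexible. For algebraic actions, rigidity of positive entropy measures was established
in \cite{R,KS,EL}. Kalinin and Katok \cite{KK} extended this phenomenon to nonlinear
actions on tori about which nothing is assumed except the homotopy classes of their
elements.

Their proof studies conditional measures on Lyapunov foliations. It has four main
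components:
\begin{enumerate}
\item invariant affine parameters on almost every leaf;
\item derivative bounds and ergodicity along the walls of Weyl chambers, for the
suspension of the action;
\item an analysis of the affine maps which preserve a conditional measure up to a
scalar;
\item the entropy characterization of absolutely continuous measures \cite{L,LY}.
\end{enumerate}
The later proofs known to us \cite{KKRH,KRH10} apply to more general actions. They keep
this scheme and add a measurable time change; see \cite{B} for a survey.

In this paper we use none of the four components. We observe that a hyperbolic periodic
point of one element has a finite orbit under the whole action. If its unstable manifold
is a curve, an elementary functional equation shows that the semiconjugacy is smooth on
this curve away from the point. Katok's closing lemma makes such a curve cross a typical
stable manifold. Sliding along stable manifolds then bounds the measure of small balls
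by a multiple of their volume. The tools from smooth ergodic theory, all stated in
Section~\ref{sec:prelim}, are the multiplicative ergodic theorem, Ruelle's inequality,
Pesin's stable manifolds with their absolute continuity, and the closing lemma.

The functional equation at a periodic point comes from the theory of Anosov actions. It
goes back to Katok and Lewis \cite{KL}, and Rodriguez Hertz \cite{RH} combined its power
function solutions with stable holonomy to prove global rigidity. Our contribution is to
make this idea work without an Anosov element. Periodic points of the actions considered
here appear in \cite{KRH07}, but they are obtained there as a consequence of the results
of \cite{KK}. The choice of the invariant measure and the lower bound for its entropy
follow \cite{KK}.

\subsection{Formulation of results}
Let $k\ge2$ and $d=k+1$, and let $\la$ be Lebesgue measure on $\T^d$. A \emph{linear
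Cartan action} is an action $\m\mapsto A^\m$ of $\Z^k$ by automorphisms of $\T^d$ such
that $A^\m$ is ergodic for each $\m\ne0$. These matrices are then hyperbolic, with
distinct real eigenvalues \cite[Section 4.1]{KKS}. We fix linear coordinates on $\R^d$
in which
$$A^\m=\operatorname{diag}(\rho_1(\m),\dots,\rho_d(\m)).$$

\begin{theorem}[Kalinin--Katok]\label{thm:main}
Let $\alpha$ be an action of $\Z^k$, $k\ge2$, on $\T^{k+1}$ by $\Ce$ diffeomorphisms,
$\epsilon>0$. Suppose that there is a linear Cartan action such that $\alpha(\m)$ is
homotopic to $A^\m$ for every $\m$. Then $\alpha$ preserves an ergodic absolutely
continuous probability measure.
\end{theorem}

We may assume that $\epsilon<1$. The measure is found by means of the semiconjugacy of
Franks \cite{Fr}. As noted in \cite{Err}, its target is in general an affine action
rather than the linear one.

\begin{lemma}\label{lem:franks}
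There are a continuous surjection $h:\T^d\to\T^d$, homotopic to the identity, and an
affine action $\alpha_0(\m)y=A^\m y+b(\m)$ such that
$h\circ\alpha(\m)=\alpha_0(\m)\circ h$ for all $\m\in\Z^k$.
\end{lemma}

\begin{proof}
Fix $\n\ne0$ and put $f=\alpha(\n)$, $A=A^\n$. The operator $Lw=w\circ f-Aw$ on
$C(\T^d,\R^d)$ is invertible, since in each coordinate it is an invertible isometry minus
a scalar of modulus different from $1$. Write a lift of $f$ as $A+\phi$ with $\phi$
periodic. Then $h=\mathrm{id}-L^{-1}\phi$ satisfies $h\circ f=Ah$. It has degree one, so
it is onto.

For any $\m$, the map $g=h\circ\alpha(\m)-A^\m h$ is null-homotopic and satisfies
$g\circ f=Ag$. Hence it lifts to $w:\T^d\to\R^d$ such that $Lw$ is integer valued, and so
constant. Since $L$ maps the constants onto the constants, $w$ is constant. Thus $g$ is a
constant $b(\m)$. The maps $\alpha_0(\m)$ form an action because $h$ is onto.
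\end{proof}

For $\m\ne0$ the map $\alpha_0(\m)$ is conjugate to $A^\m$ by a translation, so $\la$ is
ergodic for $\alpha_0$. Let $\mathcal M$ be the set of $\alpha$-invariant probability
measures $\mu$ with $h_*\mu=\la$. It is compact and convex. It is nonempty: lift $\la$
through the surjection $h$, average over large cubes in $\Z^k$, and pass to a limit. Its
extreme points are ergodic because $\la$ is. Therefore Theorem~\ref{thm:main} is a
consequence of the following statement, which is Theorem 1.3 of \cite{KK}.

\begin{theorem}\label{thm:ac}
Every ergodic $\mu\in\mathcal M$ is absolutely continuous.
\end{theorem}

The other two theorems of \cite{KK} follow quickly from our proof. They are not needed
for Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:more}
Let $\mu\in\mathcal M$ be ergodic.
\begin{enumerate}
\item For some $s\ge1$, almost every conditional measure of $\mu$ on the fibers of $h$
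consists of $s$ atoms of mass $1/s$.
\item The Lyapunov exponents of $(\alpha,\mu)$ are $\log|\rho_1|,\dots,\log|\rho_d|$.
\end{enumerate}
\end{theorem}

\begin{remark}
Our argument relies on the semiconjugacy throughout. It does not give the theorem of
\cite{KKRH} on actions on arbitrary manifolds.
\end{remark}

\section{Lyapunov exponents, Pesin sets, and the closing lemma}\label{sec:prelim}

From now on $\mu\in\mathcal M$ is a fixed ergodic measure. It has no atoms, since
$h_*\mu=\la$.

\subsection{Preliminaries}

\subsubsection{Linear exponents}
Extend the homomorphisms $\chi_i=\log|\rho_i|$ to linear functionals on $\R^k$. By
hyperbolicity,
\smallskip

$(\mathcal I)$ \emph{each $\chi_i$ is injective on $\Z^k$.}
\smallskip

\noindent
Only finitely many integer matrices are diagonal in our coordinates and have eigenvalues
bounded by a given constant. So $(\chi_1,\dots,\chi_d)$ embeds $\Z^k$ as a discrete
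subgroup of the hyperplane $\{\sum s_i=0\}$, and hence maps $\R^k$ isomorphically onto
this hyperplane. In particular, writing $s^+=\max(s,0)$, we have
$\sum_i\chi_i^+(\bt)>0$ for all $\bt\ne0$.

\subsubsection{Components of the semiconjugacy}
Let $h_1,\dots,h_d$ be the coordinates of a lift of $h$ to $\R^d$. They are uniformly
continuous. On a small ball in $\T^d$, or on an immersed disc or line, each $h_i$ is
defined up to an additive constant, and
\begin{equation}\label{eq:hi}
h_i\circ\alpha(\m)=\rho_i(\m)\,h_i+\mathrm{const}.
\end{equation}

\subsubsection{Entropy}
By the multiplicative ergodic theorem for $\Z^k$ actions \cite[Section 5]{KK01}, there
are linear functionals $\tilde\chi_1,\dots,\tilde\chi_d$ on $\R^k$ such that the Lyapunov
exponents of $\alpha(\m)$ at $\mu$-almost every point, counted with multiplicity, are the
numbers $\tilde\chi_j(\m)$. Ruelle's inequality \cite{Ru} bounds the entropy by the sum
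of the positive exponents, and a factor cannot have larger entropy. Thus
\begin{equation}\label{eq:ruelle}
\sum_j\tilde\chi_j^+(\m)\ \ge\ \h_\mu(\alpha(\m))\ \ge\ \h_\la(\alpha_0(\m))
\ =\ \sum_i\chi_i^+(\m).
\end{equation}

\subsection{Elements with one expanding direction}
The count of exponents below is familiar for actions of maximal rank; compare
\cite{KRH16} and the end of Section 3 in \cite{KK}.

\begin{lemma}\label{lem:element}
For each $i$ there is $\m\in\Z^k$ such that $\chi_i(\m)>0$ and $\alpha(\m)$ has one
positive and $k$ negative Lyapunov exponents with respect to $\mu$.
\end{lemma}

\begin{proof}
By homogeneity and continuity, the inequality between the outer terms of
\eqref{eq:ruelle} holds on all of $\R^k$. So for each $\bt\ne0$ some $\tilde\chi_j(\bt)$
is positive. It follows that $(\tilde\chi_1,\dots,\tilde\chi_d)$ is injective, and that
its image is a hyperplane $\{\sum a_js_j=0\}$ which meets the closed negative orthant
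only at $0$. Hence the $a_j$ are nonzero and have the same sign, say positive.

Define $\bt_1,\dots,\bt_d\in\R^k$ by
$$a_j\tilde\chi_j(\bt_j)=k,\qquad a_l\tilde\chi_l(\bt_j)=-1\quad\text{for }l\ne j.$$
Then $\sum_j\bt_j=0$, so $\chi_i(\bt_j)\ge0$ for some $j$. Perturb $\bt_j$ to a rational
vector on which $\chi_i$ is positive and the signs of the $\tilde\chi_l$ are unchanged,
and clear denominators.
\end{proof}

\subsection{Pesin sets and invariant manifolds}\label{sec:pesin}
Let $f$ be a $\Ce$ diffeomorphism of $\T^d$ preserving $\mu$, with one positive and $k$
negative exponents, constant almost everywhere. Ergodicity of $f$ is not required. There
are compact \emph{Pesin sets} $\La$, of measure arbitrarily close to $1$, with the three
classical properties listed below. We write $B(x,r)$ for an open ball and $|Z|$ for the
one-dimensional Lebesgue measure of a subset of an arc or of $\R$.
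\smallskip

$(\mathcal S)$ \emph{Stable manifolds} (\cite{P}, \cite[Chapters 7 and 8]{BP}). Each
$x\in\La$ is the center of a small embedded $k$-dimensional disc $V(x)$ such that
$\operatorname{diam}f^nV(x)\to0$ as $n\to+\infty$. The disc depends continuously on
$x\in\La$ in the $C^1$ topology.
\smallskip

$(\mathcal A)$ \emph{Absolute continuity} (\cite{P}, \cite{PS},
\cite[Theorem 8.6.1]{BP}). Let $x\in\La$, and let $T$, $T'$ be short $\Ce$ arcs which
cross $V(x)$ transversally near $x$. For $y\in\La$ close to $x$, the disc $V(y)$ meets
them in single points $\pi(y)\in T$ and $\pi'(y)\in T'$. The holonomy
$\pi(y)\mapsto\pi'(y)$ is absolutely continuous and has bounded Jacobian. Thus there is
$C$ such that for all small $r$
$$|\pi'(\La\cap B(x,r))|\le C\,|\pi(\La\cap B(x,r))|.$$

$(\mathcal K)$ \emph{Closing lemma} (\cite[Section 3, Main Lemma]{K},
\cite[Section 15.1]{BP}). For almost every $x\in\La$ there are hyperbolic periodic points
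of $f$ whose unstable manifolds are one-dimensional and cross $V(x)$ transversally at
points arbitrarily close to $x$.
\smallskip

In \cite{K} the last property is stated for a point $x\in\La$ with a close return to
$\La$, and almost every $x\in\La$ has arbitrarily close returns. The conclusion there is
that near $x$ lies a hyperbolic periodic point with admissible local manifolds. This
means that in the Lyapunov chart at $x$ they are graphs of uniform size and small slope
over the stable and unstable directions, which gives the transverse crossing.

\section{Proof of Theorem~\ref{thm:ac}}

We first show that $h$ is smooth along unstable curves of periodic points. We then
transfer this information to Pesin sets, one component $h_i$ at a time.

\subsection{The semiconjugacy on the unstable manifold of a periodic point}

\begin{proposition}\label{prop:smooth}
Let $p$ be a hyperbolic periodic point of an element $f=\alpha(\m)$, and suppose that its
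unstable manifold $W$ is one-dimensional. Then every $h_i$ is $C^1$ along
$W\setminus\{p\}$.
\end{proposition}

\begin{proof}
Replacing $f$ by a power, we assume that $f(p)=p$ and that the unstable eigenvalue $\tau$
at $p$ is positive.
\smallskip

\emph{The stabilizer of $p$ has finite index in $\Z^k$.} Consider the set of fixed points
of $f$ at which $Df$ has the same characteristic polynomial as at $p$. It is compact, and
it is $\alpha$-invariant by commutativity. Its points are hyperbolic, hence isolated. So
this set is finite, and it contains the $\alpha$-orbit of $p$.
\smallskip

\emph{The stabilizer acts linearly on $W$.} By Sternberg's linearization in dimension one
\cite{St}, there is a $C^1$ diffeomorphism $\sigma:\R\to W$ with $\sigma(0)=p$ and
$f(\sigma(s))=\sigma(\tau s)$. Indeed, let $\varphi$ be $f^{-1}|_W$ written in a $\Ce$
parameter centered at $p$. The derivative of $\tau^N\varphi^N$ is the product
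$\prod_{j<N}\tau\varphi'(\varphi^js)$, whose factors tend to $1$ exponentially fast,
locally uniformly in $s$. So $\tau^N\varphi^N$ converges locally in $C^1$, and the limit
serves as $\sigma^{-1}$.

If $\alpha(\n)$ fixes $p$, then it preserves $W$, and
$g=\sigma^{-1}\circ\alpha(\n)\circ\sigma$ commutes with multiplication by $\tau$. Hence
$$g(s)=\lim_{N\to\infty}\tau^Ng(\tau^{-N}s)=g'(0)\,s.$$
Let $\Gamma=\{2\n:\alpha(\n)p=p\}$, a group isomorphic to $\Z^k$. On $\Gamma$ the
multipliers $g'(0)$ and the eigenvalues $\rho_i$ are positive. Thus there is a
homomorphism $\kappa:\Gamma\to\R$, with $\kappa(2\m)>0$, such that
$\alpha(\n)\sigma(s)=\sigma(e^{\kappa(\n)}s)$ for $\n\in\Gamma$.
\smallskip

\emph{In the parameter $s$, each $h_i$ is a power function.} The function
$\psi(s)=h_i(\sigma(s))-h_i(\sigma(0))$ is continuous, and \eqref{eq:hi} gives
$$\psi(e^{\kappa(\n)}s)=e^{\chi_i(\n)}\psi(s),\qquad \n\in\Gamma.$$
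Put $\gamma=\chi_i(2\m)/\kappa(2\m)$ and $v(s)=\psi(s)/s^\gamma$ for $s>0$. Then
\begin{equation}\label{eq:v}
v(e^{\kappa(\n)}s)=e^{\chi_i(\n)-\gamma\kappa(\n)}\,v(s),\qquad \n\in\Gamma.
\end{equation}
Taking $\n=2\m$ shows that $v$ is periodic in $\log s$, and hence bounded. Suppose that
$v\not\equiv0$. Comparing the supremum norms of the two sides of \eqref{eq:v}, we get
$\chi_i=\gamma\kappa$ on $\Gamma$. By $(\mathcal I)$, $\kappa$ is then injective. Since
$k\ge2$, the group $\kappa(\Gamma)$ is dense in $\R$, and \eqref{eq:v} shows that $v$ is
constant.

In either case $\psi(s)=c_+s^\gamma$ for $s>0$. In the same way
$\psi(s)=c_-|s|^\gamma$ for $s<0$.
\end{proof}

\subsection{Images of small balls in a Pesin set}

\begin{lemma}\label{lem:ball}
Let $i$ and $\m$ be as in Lemma~\ref{lem:element}, and let $\La$ be a Pesin set for
$f=\alpha(\m)$. Then for almost every $x\in\La$
$$|h_i(\La\cap B(x,r))|=O(r)\qquad\text{as }r\to0.$$
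\end{lemma}

\begin{proof}
First, $h_i$ is constant on $V(y)$ for each $y\in\La$. Indeed, by \eqref{eq:hi} its
oscillation on $f^nV(y)$ is $e^{n\chi_i(\m)}$ times its oscillation on $V(y)$. The former
tends to zero by $(\mathcal S)$, while $\chi_i(\m)>0$.

There are only countably many hyperbolic periodic points, and $\mu$ has no atoms. So
almost every $x\in\La$ is recurrent, is not a hyperbolic periodic point, and satisfies
$(\mathcal K)$. Fix such an $x$, and let $p$ be a periodic point given by
$(\mathcal K)$. We have $p\notin V(x)$, since otherwise the recurrent point $x$ would be
asymptotic to the orbit of $p$ and would therefore belong to it. Hence the unstable
manifold of $p$ contains a short compact arc $T'$ which avoids $p$ and crosses $V(x)$
transversally near $x$. By Proposition~\ref{prop:smooth}, $h_i$ is Lipschitz on $T'$.

Let $T$ be a short segment through $x$ orthogonal to $V(x)$, and define $\pi$, $\pi'$ as
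in $(\mathcal A)$. By $(\mathcal S)$, for $y\in\La$ close to $x$ the disc $V(y)$ is, near
$x$, the graph of a $1$-Lipschitz function over $T_xV(x)$. So
$\operatorname{dist}(\pi(y),x)\le2\operatorname{dist}(y,x)$. For $Z_r=\La\cap B(x,r)$ and
small $r$ this gives $|\pi(Z_r)|\le4r$, and then $(\mathcal A)$ gives
$|\pi'(Z_r)|\le4Cr$. Since $h_i(y)=h_i(\pi'(y))$, we conclude that
$$|h_i(Z_r)|=|h_i(\pi'(Z_r))|\le 4C\operatorname{Lip}(h_i|_{T'})\,r.\qedhere$$
\end{proof}

\subsection{Conclusion of the proof}
For each $i=1,\dots,d$ take an element given by Lemma~\ref{lem:element} and a Pesin set
$\La_i$ for it. Put $K=\bigcap_i\La_i$. In our linear coordinates the set
$h(K\cap B(x,r))$ lies in the product of the $d$ sets $h_i(\La_i\cap B(x,r))$. Using
$h_*\mu=\la$ and Lemma~\ref{lem:ball}, we obtain for almost every $x\in K$
\begin{equation}\label{eq:density}
\mu(K\cap B(x,r))\ \le\ \la\bigl(h(K\cap B(x,r))\bigr)\ =\ O(r^d).
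\end{equation}
A singular measure $\nu$ satisfies $\nu(B(x,r))/r^d\to\infty$ at $\nu$-almost every point
\cite[Theorem 7.15]{Rud}. Therefore $\mu|_K$ has no singular part. Since $\mu(K)$ can be
made arbitrarily close to $1$, the measure $\mu$ is absolutely continuous. This proves
Theorems~\ref{thm:ac} and \ref{thm:main}. \qed

\section{Proof of Theorem~\ref{thm:more}}

\subsection{Fibers of the semiconjugacy}
Let $K_N$ be the compact set of those $x\in K$ for which
$\la(h(K\cap B(x,r)))\le Nr^d$ for all $r\le1/N$. By \eqref{eq:density} these sets
exhaust $K$ up to a null set. Cut the torus into $n^d$ equal cubes $Q$. A cube which
meets $K_N$ lies in a ball of radius $d/n$ centered in $K_N$, so for large $n$
$$\sum_Q\la(h(K_N\cap Q))\le Nd^d.$$
The left side is the integral over $y$ of the number of cubes meeting
$K_N\cap h^{-1}(y)$. By Fatou's lemma, $K_N\cap h^{-1}(y)$ is finite for almost every
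$y$. Countably many sets of the form $K_N$ carry $\mu$, so the conditional measures on
the fibers are purely atomic. The mass of the atom at $x$ is a positive
$\alpha$-invariant function of $x$. By ergodicity it is constant, which proves (1).

\subsection{Rigidity of the exponents}
A finite extension does not change entropy, so the second inequality in
\eqref{eq:ruelle} is an equality. So is the first, by Pesin's entropy formula for
absolutely continuous measures \cite{M}. Thus $\sum\tilde\chi_j^+=\sum\chi_j^+$ on
$\R^k$. Taking even and odd parts, we get
$$\sum_j|\tilde\chi_j|=\sum_j|\chi_j|\qquad\text{and}\qquad\sum_j\tilde\chi_j=0.$$
Up to a factor, $\sum\chi_j=0$ is the only linear relation among the $\chi_j$. In
particular their kernels are $d$ distinct hyperplanes. Comparing the jumps of the
gradients across these hyperplanes in the first identity, we find that
$\tilde\chi_j=\pm\chi_j$ after renumbering. By the second identity all the signs agree.

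Suppose that they are negative. Then for an element $\m$ from Lemma~\ref{lem:element}
there are two indices $i\ne l$ with $\chi_i(\m)>0$ and $\chi_l(\m)>0$. The proof of
Lemma~\ref{lem:ball} applies to both with the same arc $T'$. It shows that $(h_i,h_l)$
maps $Z_r$ into the image of $T'$ under a Lipschitz map, which has zero area. Hence
$\mu(\La\cap B(x,r))\le\la(h(Z_r))=0$ for almost every $x\in\La$ and all small $r$. This
is impossible when $\mu(\La)>0$, and (2) follows. \qed

\end{document}
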